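\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\s}{\mathsf s}
\newcommand{\cb}{\bar c}
\newcommand{\p}{\partial}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\conf}{{\rm conf}}
\newcommand{\sO}{\mathsf O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sU}{\mathsf U}
\newcommand{\sR}{\mathsf R}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf BRST invariant effective action of interacting shadow fields\\[4pt]
and one-loop divergences of conformal fields}

\vspace{1cm}
{\bf Abstract}
\end{center}

Yang-Mills theory and Einstein gravity in AdS$_{d+1}$ are considered for all even $d\geq4$. Using a nonlinear completion of the modified de Donder gauge, we solve the Dirichlet problem for gauge, Faddeev-Popov and Nakanishi-Lautrup fields to all orders in the interaction. The logarithmic divergence of the on-shell action is a gauge-fixed action of conformal Yang-Mills theory or conformal gravity, with off-shell nilpotent BRST symmetry. The finite part is BRST invariant up to the Weyl anomaly. We then use the background version of the gauge to quantize the two conformal theories. This gives closed formulas, valid in every even dimension, for the one-loop beta function of the gauge coupling and for the central charge $C_T$ of conformal gravity. The formulas reproduce the earlier results for $d=4,6,8$ in the first case and for $d=4,6$ in the second.

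\section{Introduction}

The action of an AdS field, evaluated on the solution of the Dirichlet problem, is a functional of the boundary value, or shadow field. This effective action generates the tree-level correlators of the dual CFT. When the boundary dimension $d$ is even it has a logarithmic divergence, which is the action of a conformal field.

Metsaev \cite{M14} showed that, for free fields of any integer spin, this construction extends to the Faddeev-Popov sector. He obtained a BRST invariant effective action, identified its divergence with a BRST invariant action of a conformal field, and interpreted the Nakanishi-Lautrup fields as boundary values of AdS fields. The later BRST-BV treatments \cite{MBV} also deal with free fields. For interacting fields the gauge invariant part of the divergence is well understood. It is the integral of the $Q$-curvature for gravity \cite{HS} and a conformal Yang-Mills action for spin 1 \cite{GLWZ,MYM,Jiang}.

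In Secs.~2 and 3 we extend the results of Ref.~\cite{M14} for massless fields of spin 1 and 2 to all orders in the interaction. For gravity a feature appears that is absent in the free theory: the finite part of the action obeys an anomalous BRST identity.

A gauge-fixed interacting action allows one to compute the partition function in a nontrivial background. The Euler coefficient of its divergence is accessible in any even dimension \cite{GKPST}. The coefficient of the kinetic term has been computed one dimension at a time. It is known for Yang-Mills theory in $d=4$ \cite{GWP}, $d=6$ \cite{G6,CT} and $d=8$ \cite{G8}, and for conformal gravity in $d=4$ \cite{FT} and $d=6$ \cite{Pang,CKT}. In Sec.~4 we find it for all even $d\geq 4$. In the normalization \eqref{A1}, \eqref{A2}, the results for spin 1 and spin 2 are
\begin{align}
\beta^{(1)}_d&=2H_d-\frac{d-3}{d-2}\,,\qquad\qquad H_n\equiv\sum_{i=1}^n\frac1i\,,\label{beta1}\\
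\beta^{(2)}_d&=dH_d-\frac{3d}4+2-\frac1{2(d-1)}-\frac1{d+1}-\frac2{d+2}\,.\label{beta2}
\end{align}
To our knowledge, the values of \eqref{beta1} for $d\geq10$ and of \eqref{beta2} for $d\geq8$ are new.

Our treatment of the bulk theories is classical and perturbative. We do not consider massive fields, spins higher than 2, or the one-loop coefficients of invariants that start at third order in the curvatures. Notation is collected in Appendix A, and the traces needed in Sec.~4 are evaluated in Appendix B.

\section{BRST invariant Lagrangians of interacting AdS fields}

We use Euclidean AdS space with metric $z^{-2}(dx^adx^a+dz^2)$, and set
\begin{equation}
k=\frac{d-4}2\quad\hbox{for spin 1},\qquad\qquad k=\frac{d-2}2\quad\hbox{for spin 2}.
\end{equation}

\hd{Spin-1 field} The fields $A_M,c,\cb,b$ take values in a compact simple Lie algebra. The regularized action is
\begin{gather}
S_\epsilon=\int_{z>\epsilon}d^dx\,dz\,z^{3-d}\Bigl(\tfrac14F_{MN}F_{MN}-\s\bigl(\p_M\cb\,A_M+\tfrac12\cb\,b\bigr)\Bigr),\label{S1}\\
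\s A_M=D_Mc\,,\qquad \s c=-\tfrac12[c,c]\,,\qquad \s\cb=b\,,\qquad \s b=0\,.\label{s1}
\end{gather}
The integrand is BRST invariant with no total derivative left over. The equation for $b$ is the modified Lorenz gauge condition,
\begin{equation}
b=\p_aA_a+\Bigl(\p_z-\frac{d-3}z\Bigr)A_z\,.\label{gauge1}
\end{equation}

\hd{Spin-2 field} We treat the coordinates as $d+1$ scalar fields $X^I=(X^a,X^z)$, and introduce scalars $c^I,\cb_I,b_I$ and an odd transformation $\delta$,%
\footnote{The use of a BRST transformation that shifts the coordinates and leaves the metric fixed is due to Nakanishi \cite{NO}.}
\begin{equation}
\delta X^I=c^I,\qquad \delta\cb_I=b_I\,,\qquad \delta c^I=\delta b_I=\delta G_{MN}=0\,.
\end{equation}
Let $r$ be a geodesic defining function of the boundary, $|d\log r|_G=1$. The action is
\begin{align}
S_\epsilon&=-\int_{r>\epsilon}\sqrt G\,\bigl(R_G+d(d-1)\bigr)+2\int_{r=\epsilon}\sqrt{G_\p}\,(d-1-{\cal K})+\delta\Psi\,,\label{S2}\\
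\Psi&=\int_{r>\epsilon}\sqrt G\,\bigl(G^{MN}\p_M\cb_I\,\p_NX^I-(d-1)\cb_zX^z\bigr)+\int_{r=\epsilon}\sqrt{G_\p}\,\cb_zX^z\nonumber\\
&\quad-\frac1{2(d-2)}\int_{r>\epsilon}(X^z)^{2-d}\,d(\cb_Ib_I)\wedge dX^1\wedge\dots\wedge dX^d .
\end{align}
It is generally covariant, and it is $\delta$-invariant at fixed $r$. We use $X^I=(x^a,z)$ as coordinates, write $G=z^{-2}g$, and normalize $r$ by $r/z\to1$ at the boundary. The equations for $b_I$ are then
\begin{equation}
b_a=-\sqrt g\,z^{-2}\,\Box_Gx^a,\qquad b_z=-\sqrt g\,z^{-2}(\Box_G+d-1)z\,.\label{gauge2}
\end{equation}
Put $g_{MN}=\delta_{MN}+h_{MN}$ and $\phi_{ab}=h_{ab}+\delta_{ab}h_{zz}/(d-2)$. To first order, \eqref{gauge2} becomes
\begin{align}
b_a&=\p_e\phi_{ae}-\tfrac12\p_a\phi_{ee}+\Bigl(\p_z-\frac{d-1}z\Bigr)h_{az}\,,\nonumber\\
b_z&=\p_ah_{az}-\tfrac12\p_z\phi_{aa}+\frac{d-1}{d-2}\Bigl(\p_z-\frac{d-2}z\Bigr)h_{zz}\,.\label{gauge2lin}
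\end{align}
These are the modified de Donder divergences of Ref.~\cite{M08}.

\hd{Linearized equations} Up to rescalings of the fields and boundary terms, the quadratic parts of \eqref{S1} and \eqref{S2} are the actions of Ref.~\cite{M14} in the gauge $\alpha=1$. As shown there, the linearized equations decouple once $b$ is eliminated. For boundary momentum $p$ they read
\begin{equation}
(\Delta_z-p^2)\Phi=0\,,\qquad \Delta_z\equiv\p_z^2-\frac{2k+1}z\p_z+\frac{\ell(2k+2-\ell)}{z^2}\,.\label{bessel}
\end{equation}
Here $\Phi$ is any of $A_a,A_z,\phi_{ab},h_{az},h_{zz}$ or a component of $c,\cb,b$. The integer $\ell$ is the number of its $z$ indices, which we call its type.

\section{Effective action of interacting shadow fields}

\hd{Dirichlet problem} We write $O_*(z^n)$ for a function with an asymptotic expansion in $z^{n+2i}\log^jz$, $i,j\geq0$. We look for solutions whose deviation from the vacuum decays exponentially as $z\to\infty$, and which behave as follows at $z\to0$:
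\begin{gather}
A_z,\ h_{az}=O_*(z)\,,\qquad h_{zz}=O_*(z^2)\,,\nonumber\\
\Phi=z^\ell\,\Phi_{\rm sh}(x)+O_*(z^{\ell+2})\quad\hbox{for all other fields.}\label{class}
\end{gather}
The shadow fields $\Phi_{\rm sh}$ are prescribed. For spin 1 we denote them by $A_a,c,\cb,b$. For spin 2 they are $g_{ab},c^a,\cb_a,b_a$ and the boundary values $c,\cb,b$ of $c^z/z,\cb_z/z,b_z/z$. In particular, the Nakanishi-Lautrup fields are independent Dirichlet data.

Perturbation theory is understood in the usual way. The data are the vacuum plus $n$ plane waves, and we keep terms at most linear in each amplitude. The momenta add up to zero, while no proper subset of them does. The term in the action containing all amplitudes is the $n$-point vertex, and an identity between functionals means an identity between all such vertices. Since the action has no linear term, the solution is needed only for proper subsets of the waves, where $p\neq0$.

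\hd{BRST transformations of shadow fields} For spin 1 these are \eqref{s1} with $M=a$. For spin 2, with $L_{\vec c}$ the Lie derivative along $c^a$, they are
\begin{align}
\s g_{ab}&=-L_{\vec c}\,g_{ab}+2c\,g_{ab}\,,\nonumber\\
\s c^a&=-c^e\p_ec^a, & \s c&=-c^e\p_ec\,,\nonumber\\
\s\cb_a&=b_a-c^e\p_e\cb_a\,, & \s\cb&=b-c^e\p_e\cb-c\,\cb\,,\nonumber\\
\s b_a&=-c^e\p_eb_a\,, & \s b&=-c^e\p_eb-c\,b\,.\label{s2}
\end{align}
In both cases $\s^2=0$ off shell.

\hd{Statement} {\it For every even $d\geq4$ the following holds to all orders.

\noindent
(i) The Dirichlet problem has a unique solution of the form \eqref{class}.

\noindent
(ii) On this solution,
\begin{equation}
S_\epsilon=\sum_{j=1}^k\epsilon^{-2j}S_j-S_\conf\log\epsilon+\Gamma+o(1)\,,\qquad S_\conf=\int d^dx\,{\cal L}_\conf\,,\label{exp}
\end{equation}
where $S_j$ and $S_\conf$ are local, and ${\cal L}_\conf$ is given by \eqref{Lconf}.

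\noindent
(iii) The BRST variations are
\begin{equation}
\s S_\conf=0\,,\qquad \s\Gamma=0\ \ \hbox{for spin 1},\qquad \s\Gamma=\int d^dx\,c\,{\cal L}_\conf\ \ \hbox{for spin 2}.\label{ST}
\end{equation}
(iv) $S_\conf=S_{\rm inv}+\s\Psi_\conf$, where $\Psi_\conf$ is local and $S_{\rm inv}$ is the coefficient of $-\log\epsilon$ in the gauge invariant bulk theory.}

\medskip
We prove the four parts in turn.

\hd{Solution of the Dirichlet problem} At each order we have to solve $(\Delta_z-p^2)\Phi=J$, where $J$ is built from lower orders and decays exponentially. The exponents at $z=0$ are $\ell$ and $2k+2-\ell\geq\ell$. By variation of parameters a decaying solution exists. It is unique up to a multiple of $\varphi_\ell=z^{k+1}K_{k+1-\ell}(|p|z)$, and
\begin{align}
J=O_*(z^{\ell-2})\quad&\Longrightarrow\quad\Phi=O_*(z^\ell)\,,\label{odeA}\\
J=O_*(z^{\ell}),\ \ \ell\leq k\quad&\Longrightarrow\quad\Phi={\rm const}\cdot z^\ell+O_*(z^{\ell+2})\,.\label{odeB}
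\end{align}
The constant in \eqref{odeB} can be chosen freely, and it fixes the solution.

Suppose that the lower orders obey \eqref{class}. The nonlinear terms in the gauge field equations are then $O_*(1)$ for even $\ell$ and $O_*(z^{-1})$ for odd $\ell$. For spin 1 this is immediate. For spin 2 it follows from
\begin{equation}
{\rm Ric}_G+d\,G={\rm Ric}_g+\frac{d-1}z\nabla\nabla z+g\Bigl(\frac{\nabla^2z}z+\frac d{z^2}(1-g^{zz})\Bigr),
\end{equation}
where $\nabla$ refers to $g$. Indeed, $\Gamma^z_{ab}$ and $\Gamma^z_{zz}$ are $O_*(z)$, $1-g^{zz}=O_*(z^2)$, and the stress tensor of the scalars is $O_*(1)$ or $O_*(z)$ according to parity. The right-hand sides of \eqref{gauge2} are $O_*(1)$ and $O_*(z)$, so eliminating $b_I$ respects the estimates. Thus \eqref{odeB} applies to the gauge field components of type 0, and \eqref{odeA} to those of types 1 and 2.

For $c,\cb,b$ the sources are $O_*(z^\ell)$, so \eqref{odeB} applies. The equation for $b$ follows from the others by the Noether identity; for spin 2 it is the $X^I$ equation. The only estimate that needs comment is the one for $\ell=1$. If $\Phi={\rm const}\cdot z+O_*(z^3)$, then
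\[
z^{-2}(\Box_G+d-1)\Phi=\nabla^2\Phi-\frac{d-1}z\Bigl(g^{zM}\p_M\Phi-\frac\Phi z\Bigr)=O_*(z)\,.
\]
Each contribution from the last term of $\Psi$ contains a factor $b_z$, $\cb_z$ or a $z$-derivative of a field of type 0, and is $O_*(z)$ as well.

It remains to fix the homogeneous solutions. The shadow values of $A_a$ or $g_{ab}$ and of the ghosts fix those of the same fields. Next, we have
\[
\Bigl(\p_z-\frac{2k+2-\ell}z\Bigr)\varphi_\ell=-|p|\,\varphi_{\ell-1}\,.
\]
By \eqref{gauge1} and \eqref{gauge2lin}, the shadow value of $b$ or $b_a$ therefore fixes the multiple of $\varphi_1$ in $A_z$ or $h_{az}$. After that, the shadow value of $b_z$ fixes the multiple of $\varphi_2$ in $h_{zz}$. This proves (i).

\hd{Divergent terms} For spin 1, put $r=z$ and $A_z=\p_z\lambda$ with $\lambda|_{z=0}=0$. For spin 2, pass near the boundary to Fefferman-Graham coordinates, $G=r^{-2}(dr^2+\gamma_{ab}dx^adx^b)$. They are found order by order by integration in $z$, and \eqref{class} gives $r/z=1+O_*(z^2)$ and a shift of $x^a$ by $O_*(z^2)$. Let $\rho=r^2$, with a dot denoting $\p_\rho$. The part of the action near the boundary is $\int d^dx\int_\epsilon dr\,r^{-2k-1}\fL$. For spin 1,
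\begin{align}
\fL&=\tfrac14F_{ab}F_{ab}-\p_ab\,A_a-\tfrac12b^2+\p_a\cb\,D_ac\nonumber\\
&\quad+4\rho\Bigl(\tfrac12(\dot A_a-D_a\dot\lambda)^2-\dot b\dot\lambda+\dot\cb\,(\dot c+[\dot\lambda,c])\Bigr).\label{L1}
\end{align}
For spin 2, we write the boundary terms as integrals of $r$-derivatives and use the Gauss equation. With $X^z=r\zeta$ and $\cb_z=r\bar\zeta$, this gives
\begin{align}
\fL&=\sqrt\gamma\Bigl(-R_\gamma+\rho\tr(\gamma^{-1}\dot\gamma)^2-\rho(\tr\gamma^{-1}\dot\gamma)^2\Bigr)+\delta\psi\,,\label{L2}\\
\psi&=\sqrt\gamma\Bigl(\gamma^{ef}\p_e\cb_a\p_fX^a+4\rho\,\dot\cb_a\dot X^a+\rho\,\gamma^{ef}\p_e\bar\zeta\p_f\zeta+4\rho^2\dot{\bar\zeta}\dot\zeta-\rho\,\bar\zeta\zeta\tr\gamma^{-1}\dot\gamma\Bigr)\nonumber\\
&\quad-\frac{\rho\,\zeta^{2-d}}{d-2}\,\frac{\p(\cb_Ib_I,X^1,\dots,X^d)}{\p(\rho,x^1,\dots,x^d)}\,.\nonumber
\end{align}
No integration by parts in $x^a$ has been made.

For spin 1 let $u=(A_a,\lambda,c,\cb,b)$. For spin 2 let $u=(\gamma_{ab},X^a,c^a,\cb_a,b_a)$ and $v=(X^z,c^z,\cb_z,b_z)/r$. With $x$-derivatives suppressed, both densities have the form
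\begin{equation}
\fL=\fL_0(u)+\rho\,\fL_1(u,v,\dot u)+\rho^2\fL_2(u,v,\dot u,\dot v)\,.\label{form}
\end{equation}
Let ${\cal H}_1$ be the Hessian of $\fL_1$ in $\dot u$ and ${\cal H}_2$ that of $\fL_2$ in $\dot v$, at $\rho=0$. For spin 2 they are invertible matrices. For spin 1, the triangular substitution visible in \eqref{L1} turns ${\cal H}_1$ into a constant invertible matrix. In both cases the inverses are local.

The $u$-equation at order $\rho^{n-1}$ and the $v$-equation at order $\rho^n$ relate the coefficients $u_n,v_n$ of $\rho^n$ to earlier ones:
\begin{equation}
n(n-k-1)\,{\cal H}_1u_n={\cal F}_n(u_{<n},v_{<n})\,,\qquad n(n-k)\,{\cal H}_2v_n={\cal F}'_n(u_{\leq n},v_{<n})\,,\label{rec}
\end{equation}
with local ${\cal F}_n,{\cal F}'_n$. At the first order where logarithms occur, the coefficient of the highest power of $\log\rho$ obeys the homogeneous version of \eqref{rec}. Hence logarithms are absent as long as the numerical factors are nonzero, and
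\begin{equation}
u=\sum_{n=0}^ku_n\rho^n+O_*(r^{2k+2})\,,\qquad v=\sum_{n=0}^{k-1}v_n\rho^n+O_*(r^{2k})\,,\label{trunc}
\end{equation}
with $u_n,v_n$ local in the shadow fields. By \eqref{form}, the remainders change $\fL$ by $O_*(r^{2k+2})$, which contributes a convergent integral. This proves (ii), with
\begin{equation}
{\cal L}_\conf=[\rho^k]\,\fL\label{Lconf}
\end{equation}
evaluated on the polynomials in \eqref{trunc}.

\hd{BRST identities} For spin 1, the transformation \eqref{s1} leaves $S_\epsilon$ invariant and maps a solution of the form \eqref{class} to another one. By uniqueness, this is the solution with transformed data. Hence each term of \eqref{exp} is invariant.

For spin 2, let $\eta$ be an odd constant. The transformation $1+\eta\delta$ maps a solution to a solution and preserves the action in a fixed region. In the new coordinates $X^I+\eta c^I$, the new solution again obeys \eqref{class}, and its data differ from the old ones by $\eta$ times \eqref{s2}. The normalization of $r$ changes, however. The new defining function is $r(1+\eta c(x))$, where $x^a$ are the Fefferman-Graham coordinates, so the region of integration gains a layer of thickness $\eta c\,\epsilon$.

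Derivatives of this displacement enter the action only through a Laplacian in the variation of $\cal K$, which integrates to zero. Therefore
\begin{equation}
\s S_\epsilon=\epsilon^{-2k}\int d^dx\;c\,\fL\big|_{r=\epsilon}\,.
\end{equation}
The right-hand side has no $\log\epsilon$ term, and its finite part is $\int c\,{\cal L}_\conf$. This proves (iii).

To prove (iv), use the antighosts $\cb$ and $\hat b=\s\cb$ as independent variables. The anticommutator of $\s$ with $\int\cb\,\delta/\delta\hat b$ counts the degree in these variables. So the part of $S_\conf$ of positive degree is the $\s$-variation of a local functional. The part of degree zero contains no ghosts, by ghost number, and can be computed with $c=\cb=b=0$ at the boundary. These fields obey homogeneous equations and then vanish in the bulk, which leaves the gauge invariant theory. This completes the proof.

\section{Lagrangians and partition functions of conformal fields}

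\hd{Ordinary-derivative Lagrangian} Let us treat the coefficients $u_n,v_n$ with $n\geq1$ in \eqref{Lconf} as independent fields. Varying one of them gives the coefficient of $\rho^{k-n}$ in the corresponding bulk equation, so their equations are exactly \eqref{rec}. They are thus auxiliary fields, and \eqref{L1}, \eqref{L2}, \eqref{Lconf} give the interacting gauge-fixed Lagrangians in closed form.%
\footnote{For spin 1, the gauge invariant part is the ordinary-derivative Lagrangian of Ref.~\cite{MYM}. Its relation to truncated bulk fields is given in Appendix A of Ref.~\cite{Jiang}. For gauge invariant ordinary-derivative Lagrangians of conformal gravity in $d=4,6$, see Refs.~\cite{Mgrav}.}

\hd{Background gauge} Consider $R^d\times R^m$ with coordinates $x^a,y^i$ and $z=|y|$, and $O(m)$-invariant tensors that are power series in $y$. A component proportional to the traceless product of $\ell$ unit vectors $y^i/z$ is $z^\ell$ times a series in $\rho=z^2$. Covariant operations on such components depend rationally on $m$. The only pole is at $m=0$ and comes from separating the trace of a rank-2 tensor. Hence all tensor identities that we need remain true at
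\begin{equation}
m=-2k\,.
\end{equation}
At this value the Laplacian in $y$ is $\Delta_z$ of \eqref{bessel}. We replace the integral over $y$ by $\Res_{z=0}z^{m-1}dz=[\rho^k]$. A residue annihilates total derivatives, so integration by parts remains valid.%
\footnote{Continuation in the dimension of a sphere also underlies the AdS/Ricci-flat correspondence \cite{CCGS}.}

For spin 1 the total dimension is $d+m=4$, and the gauge invariant part of \eqref{Lconf} is the Yang-Mills Lagrangian of this space. For spin 2 the total dimension is 2, and it is the Lagrangian $-\sqrt{\hat g}\hat R$ of the metric $\hat g=g+z^2d\Omega^2_{m-1}$. Indeed, up to total derivatives,
\[
\sqrt G\,\bigl(R_G+d(d-1)\bigr)\simeq z^{1-d}\sqrt g\Bigl(R_g+\frac{d(d-1)}{z^2}(1+g^{zz})\Bigr)\simeq\sqrt{\hat g}\,\hat R\,.
\]
In total dimension 2 this action is Weyl invariant. We may therefore let the radius of the sphere fluctuate, and fix the added symmetry by taking the fluctuation of $\hat g$ traceless.

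In this language the gauges of Sec.~2 are the Lorenz and harmonic gauges. Their background versions give the familiar operators
\begin{align}
\hbox{spin 1:}&\quad (\Delta a)_M=-D^2a_M-2[F_{MN},a_N]\,, &&\Delta_{\rm FP}=-D^2,\label{op1}\\
\hbox{spin 2:}&\quad (\Delta h)_{MN}=-\nabla^2h_{MN}-2\hat R_{MPNQ}h^{PQ}-2\hat E_{P(M}h_{N)}{}^P, &&\Delta_{\rm FP}=-\nabla^2-\widehat{\rm Ric}\,.\label{op2}
\end{align}
Here the indices run over $R^d\times R^m$, $\hat E$ is the Einstein tensor, and traceless projection is understood. Terms $z^\ell\rho^n$ with $n>k-\ell$ drop out of all residues. A component of type $\ell$ thus takes values in the finite-dimensional space $V_\ell$ with basis $z^\ell\rho^n$, $0\leq n\leq k-\ell$, on which
\begin{equation}
\Delta_z\,z^\ell\rho^n=-4n(k+1-\ell-n)\,z^\ell\rho^{n-1}.\label{Dz}
\end{equation}
Hence \eqref{op1} and \eqref{op2} are second-order elliptic matrix operators in $d$ dimensions.

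\hd{Partition function} We take a background in radial gauge that solves the auxiliary equations. The partition function is $Z=\det\Delta_{\rm FP}/(\det\Delta)^{1/2}$. With a proper-time cutoff $\Lambda^{-2}$, the logarithmic divergence of $\log Z$ is ${\cal A}\log\Lambda$, where
\begin{equation}
{\cal A}=[t^0]\bigl(\Tr e^{-t\Delta}-2\Tr e^{-t\Delta_{\rm FP}}\bigr).
\end{equation}

This is also the divergence of the higher-derivative theory $S_{\rm inv}$. To see this, note that the radial gauge is reached algebraically, and that the auxiliary fields have a triangular Hessian with an ultralocal determinant. We also use the standard result that a change of gauge or parametrization alters a one-loop divergence only by the field equations contracted with a local covariant expression \cite{BV}. For spin 1 there is no such expression of dimension 1. For spin 2 the only one of dimension 0 is $g_{ab}$, and the field equations are traceless. For the same reason $\cal A$ is Weyl invariant.

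We compute $\cal A$ to second order in a transverse traceless background with $p^2=1$. All background fields have dimension less than $d$, so terms of $\cal A$ linear in them are total derivatives. It is therefore enough to solve the auxiliary equations to first order. They read $\Delta_zf=f+O(\rho^k)$ for the radial profile $f$, so
\begin{equation}
f=\sum_{n=0}^k\frac{(k-n)!}{n!\,k!}\Bigl(-\frac\rho4\Bigr)^n.\label{f}
\end{equation}
For an operator $\Delta_0+{\cal V}_1+{\cal V}_2$, the second-order part of the heat trace is
\[
\frac{t^2}2\int_0^1d\alpha\,\Tr\bigl(e^{-\alpha t\Delta_0}{\cal V}_1e^{-(1-\alpha)t\Delta_0}{\cal V}_1\bigr)-t\Tr\bigl(e^{-t\Delta_0}{\cal V}_2\bigr).
\]
The integral over the loop momentum $q$ gives $(4\pi t)^{-d/2}$, and in the first term also $e^{-t\kappa}$ with $\kappa=\alpha(1-\alpha)$. Components of $q$ transverse to $p$ are Gaussian, with $\langle q_aq_b\rangle=\delta_{ab}/2t$. What remains are the radial traces
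\begin{align}
T_{\ell\ell'}[F]&=k!\int_0^1d\alpha\,e^{-t\kappa}\tr_{V_\ell}\bigl(e^{\alpha t\Delta_z}Fe^{(1-\alpha)t\Delta_z}F\bigr),\nonumber\\
\sU[F]&=k!\,[t^k]\tr_{V_0}\bigl(e^{t\Delta_z}F\bigr).
\end{align}
In $T_{\ell\ell'}=T_{\ell'\ell}$, multiplication by $F$ maps $V_\ell$ to $V_{\ell'}$ and back. Note that $\tr_{V_\ell}(e^{t\Delta_z}F)$ has degree at most $k-\ell$ in $t$. With $N=2k+2$, Appendix B gives
\begin{align}
\sO_\ell&\equiv[t^{k+1}]T_{\ell\ell}[f]=(-1)^{\ell+1}\frac{\ell!\,(N-\ell)!\,(N-2\ell)}{(N+2)!}\,,\label{O}\\
\sA_\ell&\equiv[t^k]T_{\ell\ell}[f]\,,\qquad \sA_0=\frac{NH_N}{N+1}\,,\qquad \sA_1=\frac1N-\frac{H_N}{N+1}\,,\label{A}\\
\sB_\ell&\equiv[t^k]T_{\ell,\ell+1}[f']\,,\qquad \sB_0=\frac1{2N}-\frac{(N-1)H_N}{2(N+1)}\,,\nonumber\\
&\hspace{3.6cm}\sB_1=\frac{(N-3)H_N}{2(N^2-1)}-\frac{N^2-3N+1}{2N(N-1)^2}\,,\label{B}\\
\sC_1&\equiv[t^{k-1}]\bigl(T_{00}[f]+2T_{01}[f']+T_{11}[f'']\bigr)=\frac{N-1}2H_{N-2}\,,\label{C1}\\
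\sC_2&\equiv[t^{k-1}]\Bigl(\frac{m+1}mT_{00}[f]+2T_{01}[f']+\frac{m-1}mT_{02}[f''-f'/z]\Bigr)=\frac{2k^2+k+1}4\,,\label{C2}\\
\sU[f^2]&=k+1\,,\qquad \sU[f'^2]=-k\,.\label{U}
\end{align}
The quantities $\sO_2,\sB_1,\sC_1,\sC_2$ are used only for $k\geq1$.

\subsection{Spin-1 conformal field}

\hd{BRST invariant Lagrangian} As an example take $d=6$. Eliminating the auxiliary fields from \eqref{Lconf}, we find, up to a total derivative,
\begin{equation}
{\cal L}_\conf=-\tfrac18(D_aF_{ae}+j_e)^2-\tfrac14j_aD_a(\p A-b)-\tfrac14(D_a\p_a\cb)\bigl(\p_eD_ec-[\p A-b,c]\bigr),
\end{equation}
where $j_a^A=\p_ab^A+f^{ABC}\p_a\cb^Bc^C$. In the abelian limit this is $-\frac14$ times the Lagrangian of Ref.~\cite{M14}.

\hd{One-loop divergence} For any $d$, take the background $A_a(x)f(z)$. The gauge field consists of $d$ copies of $V_0$ and one copy of $V_1$, and each ghost is one copy of $V_0$. Since $d/2=k+2$, we need the coefficient of $t^{k+2}$. We omit the common factor $(4\pi t)^{-d/2}k!^{-1}C_{\rm adj}\int A_aA_a$.

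The vertex $2fA_aq_a$ gives $t\,T_{\ell\ell}[f]$ for each component. The term $f^2A_aA_a$ has too low a degree in $t$. The vertex $2F_{MN}$ gives $4t^2(T_{00}[f]+T_{01}[f'])$. Cross terms are odd in $q$. The sum is
\begin{equation}
\beta_d^{(1)}=(d-2)\sO_0+\sO_1+4\sA_0+4\sB_0=-\frac{(d-2)^3-(d-4)}{d(d-1)(d-2)}+2H_{d-2}+\frac2{d-2}\,,
\end{equation}
which equals \eqref{beta1}. Thus
\begin{equation}
{\cal A}=\frac{\beta_d^{(1)}C_{\rm adj}}{(4\pi)^{d/2}k!}\int d^dx\,\tfrac12F_{ab}(-\Box)^kF_{ab}+O(A^3)\,.\label{A1}
\end{equation}
If $S_{\rm inv}$ is normalized to begin with $F_{ab}(-\Box)^kF_{ab}/4g_{\rm YM}^2$, then
\begin{equation}
\frac{dg_{\rm YM}}{d\log\Lambda}=-\frac{\beta_d^{(1)}C_{\rm adj}}{(4\pi)^{d/2}k!}\,g_{\rm YM}^3\,.\label{RG}
\end{equation}
Since $\beta^{(1)}_d>0$, the sign is that of asymptotic freedom in every even dimension. For $d\geq6$ there are further couplings, and \eqref{RG} holds at the values that they take in $S_{\rm inv}$.

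For $d=4,6,8,10$ we get
\[
\beta_d^{(1)}=\frac{11}3\,,\quad\frac{83}{20}\,,\quad\frac{1933}{420}\,,\quad\frac{12557}{2520}\,.
\]
The first two values agree with Refs.~\cite{GWP} and with Eq.~(4.4) of Ref.~\cite{CT}. In $d=8$, the Lagrangian of $S_{\rm inv}$ is proportional to $\frac14(D_aJ_e-D_eJ_a)^2+\frac12F_{ae}[J_a,J_e]$, where $J_e=D_aF_{ae}$. Up to terms quartic in $F$, this is the Lagrangian of Ref.~\cite{G8} with $g_2=2g_1$ and $g_3=5g_1$, the sign conventions being translated as in Ref.~\cite{CT}. At this point the $SU(2)$ beta function of Ref.~\cite{G8} without quarks equals $-\frac{1933}{840}g_1^3$. This is \eqref{RG} written for $\log\Lambda^2$, with the powers of $4\pi$ absorbed in the coupling.

\subsection{Spin-2 conformal field}

Take the background
\[
d\hat s^2=e^{\varphi}dx_1^2+e^{-\varphi}dx_2^2+dx^\mu dx^\mu,\qquad \varphi=\varphi_0(x_3)f(z)\,,
\]
where $\mu,\nu$ run over all directions of $R^d\times R^m$ other than 1 and 2. Write $\varphi_\mu=\p_\mu\varphi$. Then
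\begin{gather}
\nabla^2=\p_\mu\p_\mu+\bigl(e^{-\varphi/2}\p_1+\tfrac12\varphi_\mu M^{1\mu}\bigr)^2+\bigl(e^{\varphi/2}\p_2-\tfrac12\varphi_\mu M^{2\mu}\bigr)^2,\\
\hat R_{1\mu1\nu}=-\tfrac12\varphi_{\mu\nu}-\tfrac14\varphi_\mu\varphi_\nu\,,\quad \hat R_{2\mu2\nu}=\tfrac12\varphi_{\mu\nu}-\tfrac14\varphi_\mu\varphi_\nu\,,\quad \hat R_{1212}=\tfrac14\varphi_\mu\varphi_\mu\,.
\end{gather}
Now $d/2=k+1$, so we need the coefficient of $t^{k+1}$. We omit the factor $(4\pi t)^{-d/2}k!^{-1}\int\varphi_0^2$ and count ghost components with weight $-2$.

There are four contributions. Cross terms between them vanish on averaging over $q_1,q_2$. The first-order Ricci tensor is $O(\rho^k)$, so it first contributes at order $t^{k+2}$ and can be dropped.

\hd{Orbital term} The vertex $\varphi(q_2^2-q_1^2)$ gives $\frac12T_{\ell\ell}[f]$ for each component, while $\varphi^2(q_1^2+q_2^2)$ has too low a degree. The net numbers of components of types $0,1,2$ are $\frac12d(d-3)$, $d-2$ and 1. The contribution is
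\begin{equation}
\frac{d(d-3)}4\sO_0+\frac{d-2}2\sO_1+\frac12\sO_2=\frac{6-d}4+\frac1{2(d-1)}-\frac1d-\frac1{d+1}-\frac2{d+2}\,.\label{c1}
\end{equation}

\hd{Spin connection} Let $\Sigma=i\varphi_\mu M^{1\mu}$. The directions 1 and 2 together give $t/2$ times the trace with two vertices $\Sigma$, minus $t/2$ times the trace with one vertex $\Sigma^2$.

The generator $iM^{13}$ comes with $f$ and preserves the type. The net trace of its square is $2(d+2)-4=2d$ on type 0 and 2 on type 1.

The generator $iM^{1z}$ comes with $f'$ and changes the type by one. With squared matrix element 1, it connects $c_z$ to $c_1$, and $h_{az}$ to $h_{a1}$ for $a\neq1$. It connects $h_{1z}$ to $h_{11}$ and to $h_{zz}$, each with squared matrix element 2. A fraction $1/m$ of $h_{zz}$ is of type 0, and the rest is of type 2. The net weights of the transitions $0\leftrightarrow1$ and $1\leftrightarrow2$ are therefore
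\[
n_{01}=(d-1)+2+\frac2m-2=\frac{d(d-3)}{d-2}\,,\qquad n_{12}=2-\frac2m=\frac{2(d-1)}{d-2}\,.
\]
The contribution is
\begin{multline}
d\bigl(\sA_0-\sU[f^2]\bigr)+\sA_1+n_{01}\bigl(\sB_0-\tfrac12\sU[f'^2]\bigr)+n_{12}\sB_1\\
=\frac{d+1}2H_d-\frac{d(d+3)}4+\frac12+\frac1{2d}-\frac1{d-1}\,.\label{c2}
\end{multline}

\hd{First-order curvature} To first order,
\[
2\hat R_{MPNQ}h^{MN}h^{PQ}=2\varphi_{\mu\nu}(h_{1\mu}h_{1\nu}-h_{2\mu}h_{2\nu})-2\varphi_{\mu\nu}(h_{11}-h_{22})h_{\mu\nu}\,.
\]
This vertex acts as $\pm\varphi_{\mu\nu}$ on the two vectors $\sqrt2h_{1\mu}$ and $\sqrt2h_{2\mu}$. It also connects $(h_{11}-h_{22})/\sqrt2$ to $h_{\mu\nu}$ through $-\sqrt2\varphi_{\mu\nu}$. The trace and traceless parts of $\p_i\p_jf$ have profiles $f$ (up to $O(\rho^k)$) and $f''-f'/z$, with squared norms $1/m$ and $1-1/m$. The contribution is
\begin{equation}
\sC_1+2\sC_2=\frac{d-1}2H_d+\frac{(d-1)(d-2)}4-\frac12+\frac1{2d}\,.\label{c3}
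\end{equation}

\hd{Second-order curvature} Only components of type 0 reach the required degree in $t$. These are $h_{ab}$ and $h_{ij}\propto\delta_{ij}$ with the overall trace removed, and $c_a$. At second order,
\[
\hat R_{abab}=\tfrac12(f'^2-f^2),\quad \hat R_{aa}=-\tfrac12f^2,\quad \hat R=-\tfrac12(f^2+f'^2),\quad \hat E_{aa}=-\hat E_{ii}=\tfrac12\bigl(kf^2+(k+1)f'^2\bigr).
\]
The Riemann term of $-\Delta$ has trace $-\hat R_{abab}-\hat R=f^2$. The ghosts give $-2\hat R_{aa}=f^2$. The Einstein term gives a multiple of $\sU[\hat E_{aa}]$, which vanishes by \eqref{U}. The contribution is
\begin{equation}
2\,\sU[f^2]=d\,.\label{c4}
\end{equation}

\hd{Central charge} The sum of \eqref{c1}--\eqref{c4} is \eqref{beta2}. For $g_{ab}=\delta_{ab}+h_{ab}$ with transverse traceless $h_{ab}$ we obtain
\begin{equation}
{\cal A}=\frac{\beta^{(2)}_d}{(4\pi)^{d/2}k!}\int d^dx\,\tfrac12h_{ab}(-\Box)^{d/2}h_{ab}+O(h^3)\,.\label{A2}
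\end{equation}
In terms of the Weyl tensor, the integrand is $\frac{d-2}{2(d-3)}W_{abce}(-\Box)^{k-1}W_{abce}$. The coefficient of this term is a universal multiple of $C_T$ \cite{ABDN}. A real conformal scalar is one copy of the one-dimensional space $V_k$, and gives $\frac12\sO_k$ in place of $\beta_d^{(2)}$. Hence
\begin{equation}
\frac{C_T}{C_T^{\rm scalar}}=(-1)^{d/2}\,\frac{2\,(d+1)!}{(\frac d2)!\,(\frac d2-1)!}\;\beta_d^{(2)}\,.\label{CT}
\end{equation}
The first values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$&4&6&8&10\\\hline
$\beta_d^{(2)}$&$199/30$&$1639/140$&$10937/630$&$65077/2772$\\\hline
$C_T/C_T^{\rm scalar}$&$796$&$-9834$&$87496$&$-650770$\\\hline
\end{tabular}
\end{center}
The value $199/30$ is that of Fradkin and Tseytlin \cite{FT}. In $d=6$, Table 1 of Ref.~\cite{CKT} gives $7!\,c_3=-19668$ for the graviton and 2 for the scalar, in agreement with our ratio. Although $d=2$ lies outside our derivation, \eqref{CT} gives $-26$ there, the central charge of the reparametrization ghosts. None of these values was used as an input.

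\appendix
\section{Notation and conventions}

Boundary indices $a,b,c,e,f$ take the values $1,\dots,d$. In Secs.~2 and 3, the indices $M,N,I$ take the values $a,z$. We write $\Box=\p_a\p_a$, $\p A=\p_aA_a$ and $f'=\p_zf$. The symbol $[x^n]F$ denotes the coefficient of $x^n$ in $F$. An expansion $O_*$ has finitely many logarithms at each power of $z$ and may be differentiated term by term.

For gauge fields, $D_M=\p_M+[A_M,\,\cdot\,]$ and $F_{MN}=\p_MA_N-\p_NA_M+[A_M,A_N]$. The invariant scalar product is implicit, and $f^{ACD}f^{BCD}=C_{\rm adj}\delta^{AB}$.

For gravity, $\Box_G$ is the scalar Laplacian of $G$, and $G_\p$ is the metric induced on $r=\epsilon$. The trace $\cal K$ of the extrinsic curvature equals $d$ in AdS. The form $dz\wedge dx^1\wedge\dots\wedge dx^d$ is positive. In Sec.~4.2 components refer to an orthonormal frame, and $M^{MN}$ are the real antisymmetric rotation generators.

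\section{Radial traces}

\hd{One vertex} By \eqref{Dz}, $\sU[F]=(-4)^kk!^2[\rho^k]F$. For $F=f^2$, each of the $k+1$ terms in this coefficient contributes 1. For $F=f'^2$, each of the $k$ terms contributes $-1$. This gives \eqref{U}.

\hd{Two vertices} On the spaces $V_\ell$ we have $f=\langle e^{-\rho/4\tau}\rangle$, where $\langle\,\cdot\,\rangle$ is the average over $\tau>0$ with weight $\tau^ke^{-\tau}/k!$. The other vertices are obtained by inserting the following factors in the average:
\[
f':\ -\frac z{2\tau}\,,\qquad f''-\frac{f'}z:\ \frac{z^2}{4\tau^2}\,,\qquad f''\hbox{ on }V_1:\ 1-\frac{2k+1}{2\tau}\,.
\]
The last one uses $\Delta_zf=f+O(\rho^k)$.

Identify $z^\ell\rho^n$ with $\xi^n\eta^{k-\ell-n}/(k-\ell-n)!$, where $\xi,\eta$ are commuting variables. Then $\rho=\xi\p_\eta$ and $\Delta_z=-4\eta\p_\xi$. Multiplication by $z$ is $\p_\eta$ when it raises $\ell$ and $\xi$ when it lowers $\ell$. The operators
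\[
U_1=e^{-\rho/4\tau_2}e^{\alpha t\Delta_z}e^{-\rho/4\tau_1},\qquad U_2=e^{(1-\alpha)t\Delta_z}
\]
are $SL(2)$ substitutions of $\xi,\eta$. The $2\times2$ matrix of $U_1U_2$ has trace $2+Y$, where
\[
Y=\frac{t(\tau_1+\tau_2+t\kappa)}{\tau_1\tau_2}\,.
\]
The trace of $w^{\deg}U_1U_2$ over all polynomials is therefore $1/{\cal D}$, with ${\cal D}=(1-w)^2-Yw$. In the trace of $w^{\deg}U_1\xi^JU_2\p_\eta^J$, the contraction of $\xi$ with $\p_\eta$ is $w\,\p_\eta(U_1\xi-wU_2^{-1}\xi)/{\cal D}$. Wick's theorem then gives
\begin{equation}
\tr_{V_\ell}(U_1z^JU_2z^J)=[w^{k-\ell}]\;\frac{J!\,\bigl(-4tw(\alpha+(1-\alpha)w)\bigr)^J}{{\cal D}^{J+1}}\,.\label{wick}
\end{equation}
After symmetrization in $\alpha\leftrightarrow1-\alpha$, the numerator is $-2tw(1+w)$ for $J=1$ and $16t^2w^2\bigl((1-2\kappa)(1-w)^2+2w\bigr)$ for $J=2$.

To average, integrate first at fixed $\tau_1+\tau_2$ and then by parts $n$ times in this variable. With $L=2k-2j-i-i'+1\geq n$, the result is
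\begin{gather}
k!\,[t^{j+n}]\int_0^1d\alpha\,e^{-t\kappa}\bigl\langle Y^j\tau_1^{-i}\tau_2^{-i'}\bigr\rangle=I_n\,\frac{(k-j-i)!\,(k-j-i')!\,(L+j-n)!}{k!\,n!\,(L-n)!}\,,\label{mom}\\
I_n\equiv\int_0^1d\alpha\,(-\kappa)^n=\frac{(-1)^nn!^2}{(2n+1)!}\,.\nonumber
\end{gather}
An extra factor $-\kappa$ in the integrand replaces $I_n$ by $I_{n+1}$.

\hd{Derivation of \eqref{O}--\eqref{B}} Put $Y=4\sinh^2\frac\theta2$, $\mu=k+1-\ell$, and $\chi_\mu=[w^{\mu-1}]{\cal D}^{-1}=\sinh\mu\theta/\sinh\theta$. For $\sO_\ell,\sA_\ell,\sB_\ell$, the factor multiplying $I_n$ in \eqref{mom} is $1/n$, $(k+1)/(n+1)$ and $1/(n+1)$ respectively. Integrating the series $\sum I_nY^n=\theta/\sinh\theta$ gives
\[
\sum_{n\geq1}\frac{I_n}nY^n=2-\theta\coth\frac\theta2\,,\qquad\sum_{n\geq0}\frac{I_n}{n+1}Y^{n+1}=\theta^2.
\]
Hence
\[
\sO_\ell=-[Y^{k+1}]\,\theta\coth\tfrac\theta2\,\chi_\mu\,,\quad \sA_\ell=(k+1)[Y^{k+1}]\,\theta^2\chi_\mu\,,\quad \sB_\ell=-\tfrac12[Y^k]\,\theta^2\p_Y(\chi_\mu+\chi_{\mu-1})\,.
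\]
We have $[Y^n]F=\Res_{\theta=0}F\sinh\theta\,d\theta/Y^{n+1}$. Taking $e^\theta-1$ as the variable, we find
\[
\Pi(\mu)\equiv\Res_{\theta=0}\frac{e^{\mu\theta}d\theta}{Y^{k+2}}=\frac1{(N+1)!}\prod_{i=-k-1}^{k+1}(\mu+i)\,.
\]
After one integration by parts in $\sO_\ell$ and in $\sB_\ell$,
\[
\sO_\ell=-\frac{\Pi(\mu)+\mu\Pi'(\mu)}{k+2}\,,\quad \sA_\ell=(k+1)\Pi''(\mu)\,,\quad \sB_\ell=-\frac{\sA_\ell+\sA_{\ell+1}}2+\Pi'(\mu)-\Pi'(\mu-1)\,.
\]
At $\mu=k+1-\ell$ we have $\Pi=0$, $\Pi'=(-1)^\ell\ell!(N-\ell)!/(N+1)!$ and $\Pi''=2\Pi'\,(H_{N-\ell}-H_\ell)$. This gives \eqref{O}--\eqref{B}.

\hd{Derivation of \eqref{C1} and \eqref{C2}} Let $\sR_0,\sR_1,\sR_2,\sR_3$ be the coefficients of $t^{k-1}$ in $T_{00}[f]$, $T_{01}[f']$, $T_{11}[f'']$ and $T_{02}[f''-f'/z]$. Put $e_n=I_n\binom{2k-1-n}n$ and $Q_n=(n+2)(n+3)$, with sums running over $0\leq n\leq k-1$. Insert
\[
{\cal D}^{-J-1}=\sum_j\binom{j+J}JY^jw^j(1-w)^{-2j-2J-2}
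\]
in \eqref{wick} and apply \eqref{mom}. We obtain
\begin{align*}
\sR_0&=(k+1)(k+2)\sum e_n\frac{2k-n}{Q_n}\,,\qquad \sR_1=-\frac{(k+1)(2k+1)}2\sum e_n\frac{k-1-n}{Q_n}\,,\\
\sR_2&=\sum e_n\Bigl(\frac{(k+1)(k+2)(n+1)}{Q_n}-\frac{(k+1)(2k+1)}{n+2}+\frac{(2k+1)^2}{4(n+1)}\Bigr),\\
\sR_3&=-\sum_{n\geq1}e_n\frac{(k-n)(k-1-n)}{n+2}+\sum e_n\frac{(n+1)(k-1-n)(k-2-n)}{Q_n}\\
&=\frac{k(k-1)}2+\frac{4\sR_1}{2k+1}\,.
\end{align*}
The two sums in $\sR_3$ come from the terms $(1-2\kappa)(1-w)^2$ and $2w$, with $n$ shifted by one in the first.

In $\sC_1=\sR_0+2\sR_1+\sR_2$, everything except the last term of $\sR_2$ cancels for each $n$. The remaining sum is $\sum e_n/(n+1)=2H_{2k}/(2k+1)$, since it is $\sA_0/(k+1)$ with $k$ replaced by $k-1$. This gives \eqref{C1}.

For $\sC_2$ we find
\[
\sC_2=\frac{(2k+1)(k-1)}4+\frac{k+1}{2k}\sum e_n\frac{(2k^2+3k+4)n+4k^2+2}{Q_n}\,.
\]
Let $E_n=e_n(2n+1)(2k-n)/(n+2)$. The ratio
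\[
\frac{e_{n+1}}{e_n}=-\frac{(2k-1-2n)(k-1-n)}{(2n+3)(2k-1-n)}
\]
shows that the summand equals $E_n-E_{n+1}$. The sum is $E_0-E_k=k$, which gives \eqref{C2}.

\begin{thebibliography}{99}\small
\bibitem{M14} R.R.~Metsaev, ``BRST invariant effective action of shadow fields, conformal fields, and AdS/CFT,'' arXiv:1407.2601.
\bibitem{MBV} R.R.~Metsaev, arXiv:1508.07928; arXiv:1511.01836; ``BRST-BV approach to fields in Poincar\'e patch of AdS,'' arXiv:2607.02495.
\bibitem{HS} M.~Henningson and K.~Skenderis, JHEP {\bf 07} (1998) 023; C.R.~Graham and M.~Zworski, Invent.\ Math.\ {\bf 152} (2003) 89.
\bibitem{GLWZ} A.R.~Gover, E.~Latini, A.~Waldron and Y.~Zhang, ``Conformally compact and higher conformal Yang-Mills equations'' (2023); M.~Grigoriev and M.~Markov, arXiv:2512.06576.
\bibitem{MYM} R.R.~Metsaev, ``Conformal Yang-Mills field in arbitrary dimensions,'' arXiv:2309.12039.
\bibitem{Jiang} W.~Jiang, ``Critical connections and stability in higher conformal Yang-Mills theory,'' arXiv:2608.15628.
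\bibitem{GKPST} S.~Giombi, I.R.~Klebanov, S.S.~Pufu, B.R.~Safdi and G.~Tarnopolsky, arXiv:1306.5242; A.A.~Tseytlin, arXiv:1309.0785.
\bibitem{GWP} D.J.~Gross and F.~Wilczek, Phys.\ Rev.\ Lett.\ {\bf 30} (1973) 1343; H.D.~Politzer, ibid.\ 1346.
\bibitem{G6} J.A.~Gracey, ``Six dimensional QCD at two loops,'' arXiv:1512.04443.
\bibitem{CT} L.~Casarin and A.A.~Tseytlin, ``One-loop $\beta$-functions in 4-derivative gauge theory in 6 dimensions,'' arXiv:1907.02501.
\bibitem{G8} J.A.~Gracey, ``Eight dimensional QCD at one loop,'' arXiv:1712.02565.
\bibitem{FT} E.S.~Fradkin and A.A.~Tseytlin, Nucl.\ Phys.\ B {\bf 201} (1982) 469; Phys.\ Rept.\ {\bf 119} (1985) 233.
\bibitem{Pang} Y.~Pang, arXiv:1208.0877; M.~Beccaria and A.A.~Tseytlin, arXiv:1707.02456. See Ref.~\cite{CKT} for the related work of Aros, Bugini and D\'iaz.
\bibitem{CKT} L.~Casarin, C.~Kennedy and G.~Tartaglino-Mazzucchelli, ``Conformal anomalies for (maximal) 6d conformal supergravity,'' arXiv:2403.07509.
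\bibitem{NO} N.~Nakanishi and I.~Ojima, {\it Covariant Operator Formalism of Gauge Theories and Quantum Gravity}, World Scientific, 1990.
\bibitem{M08} R.R.~Metsaev, arXiv:0805.3472; arXiv:0808.3945.
\bibitem{Mgrav} R.R.~Metsaev, arXiv:0707.4437; ``6d conformal gravity,'' arXiv:1012.2079.
\bibitem{CCGS} M.M.~Caldarelli, J.~Camps, B.~Gout\'eraux and K.~Skenderis, arXiv:1211.2815.
\bibitem{BV} R.E.~Kallosh, Nucl.\ Phys.\ B {\bf 78} (1974) 293; A.O.~Barvinsky and G.A.~Vilkovisky, Phys.\ Rept.\ {\bf 119} (1985) 1.
\bibitem{ABDN} R.~Aros, F.~Bugini, D.E.~D\'iaz and C.~N\'u\~nez-Barra, arXiv:2603.00321.
\end{thebibliography}

\end{document}
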